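\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\BB{\mathcal{B}}
\newcommand\UU{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{Th}{Theorem}

\begin{document}
\title{Prime Tuples, Siegel Zeroes, and Linear Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright proved that an infinite supply of very strong Siegel zeroes would give
infinitely many intervals of length $\ll e^{1.9828m}$ containing $m+1$ primes.
Since October 2026 it has been known that Siegel zeroes do not exist, so the
quickest way to his theorem is to refute its hypothesis. We give a
self-contained refutation, about two pages long, that simplifies those of
OpenAI, Kerr, Guo, and Granville. It uses no determinant, no auxiliary prime or
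auxiliary field, and no zero estimate in several variables. Instead, we build a
linear recurrence by the pigeonhole principle and show that one of its nonzero
terms would have too many prime factors.
\end{abstract}
\maketitle

\section{Introduction}

Write $p_n$ for the $n$th prime, and let
$$H_m=\liminf_{n\to\infty}\,(p_{n+m}-p_n).$$
Zhang \cite{Zh} showed that $H_1$ is finite, and Maynard \cite{Ma} and Tao soon
did the same for every $H_m$. After refinements by Polymath \cite{Po} and by
Baker and Irving \cite{BI}, Stadlmann \cite{St} reached
$$H_m\ll e^{3.8075m}.$$
On the Elliott--Halberstam conjecture, the same sieve gives (see \cite{Po})
$$H_m\ll me^{2m}.$$

In 2021, Wright \cite{Wr} pushed the exponent below $2$ under a very different
assumption, the existence of Siegel zeroes. His proof combines the Maynard--Tao
sieve, the Weil bound, and a deep theorem of Friedlander and Iwaniec \cite{FI}
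on primes in progressions to large moduli. For small $m$ it also needs computer
calculations. Our aim is to prove his theorems as simply as we can.

\section{Introduction: Siegel Zeroes}\label{history}

For a character $\chi$ modulo $D$, let $L(s,\chi)$ be the Dirichlet
$L$-function. By Dirichlet's work, it has no real zero $s\geq 1$. The classical
zero-free region contains the following statement \cite[Chapter 14]{Da}:

\begin{Th}[Gronwall, Landau, Titchmarsh]
There is an absolute $c>0$ such that $L(s,\chi)\neq 0$ for real
$s>1-c/\log D$ whenever $\chi$ is a non-real character modulo $D$.
\end{Th}

A zero in this range belonging to a real character is called a \textit{Siegel
zero}. Such zeroes were ruled out only very recently \cite{Op}:

\begin{Th}[OpenAI 2026]
There is an absolute $c>0$ such that $(1-\beta)\log D\geq c$ for every real zero
$\beta\in(0,1)$ of the $L$-function of a primitive real character of conductor
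$D\geq 3$.
\end{Th}

We will not assume this theorem. A Siegel zero forces most primes in a long
range to be inert in a quadratic field, and the proof in \cite{Op} uses the
Frobenius congruence at those primes to make a determinant too divisible for its
size. It works in a biquadratic field and needs an interpolation lemma in three
variables to keep the determinant nonzero; see also Banks \cite{Ba}. Kerr
\cite{Ke} replaced the determinant by a count of polynomials, and the
interpolation lemma by a zero estimate of Masser.

Preprints of Green, Barreto, van Dijk, and Pollack developed the method further.
We know these through the accounts of Guo \cite{Gu} and Granville \cite{Gr}, who
build on them, and \cite[Section 4]{Gr} is the simplest version we have seen. It
stays in the quadratic field and forms a matrix from the derivatives of monomials
$x^iy^j$ at points $(\alpha,\bar\alpha)$. The rows are shown to be independent by
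reducing modulo an auxiliary inert prime $\ell$, substituting $y=x^\ell$, and
counting zeroes in $\mathbb F_{\ell^2}$. One then selects a nonzero maximal minor,
bounds it, and makes a triangular change of rows for each inert prime.

\section{Main Result}

We prove both of the main theorems of \cite{Wr}.

\begin{mainthm}
Let $r=554{,}401$ and fix $A>2$. Suppose that, for infinitely many $D$, some
character $\chi_D$ modulo $D$ has $L(s_D,\chi_D)=0$ at a real point
\begin{equation}\label{hyp}
s_D>1-\frac{1}{(\log D)^{r^r+A}}.
\end{equation}
Then $H_m\ll e^{1.9828m}$ for all $m\geq 1$.
\end{mainthm}

\begin{mainthm}
Under the same hypothesis,
\begin{gather*}
H_2\leq 264,\qquad H_3\leq 49{,}192,\\
H_4\leq 439{,}812,\qquad H_5\leq 3{,}775{,}860.
\end{gather*}
\end{mainthm}

We do so by showing that the hypothesis is false, even if $r^r+A$ is replaced by
any exponent greater than $1$. The theorems therefore hold vacuously, and our
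proof gives no unconditional information about prime gaps. That the hypothesis
is false is already a consequence of \cite{Op}; our contribution is the argument.

\section{Methods}

Let $d$ be an integer that is not a square. An odd prime $p$ is \textit{split} if
$\left(\frac dp\right)=1$ and \textit{inert} if $\left(\frac dp\right)=-1$.
Everything rests on the following supply of split primes. Here and below, all
implied constants are absolute.

\begin{theorem}\label{split}
There is an absolute $T_0$ such that, for every non-square integer $d$ and every
integer $T\geq\max(|d|,T_0)$,
$$\sum_{\substack{T<p\leq T^{10}\\ p\ \mathrm{split}}}\frac{\log p}{p}
\geq\frac12\log T-O(1).$$
\end{theorem}

A standard positivity argument then excludes the zeroes.

\begin{corollary}\label{nozero}
If $D$ is sufficiently large and $\chi$ is a real nonprincipal character modulo
$D$, primitive or not, then $L(\beta,\chi)\neq0$ for
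$$1-\frac{1}{600\log D}\leq\beta<1.$$
\end{corollary}

The proofs described in Section \ref{history} work with a whole space of
polynomials in several variables, and they have to show that no nonzero member
of it vanishes on all the chosen data. We work on the dual side, with a single
double sequence
$$u(i,j)=\sum_\alpha P_\alpha(i)\,\alpha^i\bar\alpha^j,$$
and we examine just one of its values: a nonzero $u(i,j)$ for which
$$j+T^4\log i$$
is least. The logarithm is the new ingredient. It lets us use all the inert
primes in $(i/T^4,i]$, and the sum of $(\log p)/p$ over all primes in that
interval is $4\log T+O(1)$ \textit{wherever $i$ happens to fall}. Consequently we
need only a crude upper bound for $i$, and the order of the recurrence $u(i,0)$
provides one. This is why no rank computation is required.

Beyond Fermat's little theorem and Euler's criterion, the proof of Theorem
\ref{split} quotes only the estimates of Chebyshev and Mertens
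\cite[Chapter 7]{Da}:
\begin{equation}\label{CM}
\sum_{p\leq x}\log p\ll x,\qquad
\sum_{p\leq x}\frac{\log p}{p}=\log x+O(1)\qquad(x\geq1).
\end{equation}

\section{Remarks}

Our exponents were chosen for convenience. Sharper forms of Theorem \ref{split}
and Corollary \ref{nozero} appear in \cite{Gr} and \cite{Gu}.

It may help to see where the saving comes from. A quadratic ring has $N^2$
elements with coordinates between $1$ and $N$. This lets us use the primes in an
interval $(i/K,i]$ with $K$ somewhat below $N^2$, while the sum of $(\log p)/p$
over the inert ones is bounded by roughly $\log N$. Any $K$ well above $N$ then
forces split primes to appear, and we take $N=T^3$ and $K=T^4$. The limit $K=N^2$
corresponds to the true proportion of inert primes, namely one half.

\section{Outline}

The proof has four steps.

1.) In Section \ref{shift}, we show that each inert prime imposes congruences on
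every sequence $u(i,j)$ of the above shape.

2.) In Section \ref{aux}, we find such a sequence that is small and vanishes on a
large rectangle.

3.) In Section \ref{least}, we apply the congruences at its nonzero term of least
weight. This gives Theorem \ref{split}.

4.) In Sections \ref{sumG} and \ref{end}, we deduce Corollary \ref{nozero} and the
Main Theorems.

\section{Shifting the Indices}\label{shift}

Fix a non-square $d$ and a large integer $T\geq|d|$, and let $\OO=\Z[\sqrt d]$.
For $\xi=a+b\sqrt d\in\OO$, put
$$\bar\xi=a-b\sqrt d,\qquad \|\xi\|=|a|+|b|\sqrt{|d|}.$$
Then $\|\xi+\eta\|\leq\|\xi\|+\|\eta\|$ and $\|\xi\eta\|\leq\|\xi\|\,\|\eta\|$. A
positive integer divides $\xi$ exactly when it divides both $a$ and $b$; if
$\xi\neq0$, such a divisor is at most $\|\xi\|$.

The box
$$\BB=\{a+b\sqrt d:\ a,b\in\Z,\ 1\leq a,b\leq T^3\}$$
consists of $T^6$ distinct nonzero numbers $\alpha$, each with
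$\|\alpha\|=\|\bar\alpha\|\leq2T^{7/2}$. Let $\UU$ be the set of all sequences
$$u(i,j)=\sum_{\alpha\in\BB}P_\alpha(i)\,\alpha^i\bar\alpha^j,
\qquad P_\alpha\in\OO[X].$$
The indices are always integers with $i\geq1$ and $j\geq0$.

\begin{lemma}\label{cong}
Let $p$ be inert and $u\in\UU$. For all integers $t\geq0$, $i>tp$, and $j\geq0$,
$$\sum_{v=0}^t(-1)^v\binom tv u(i-vp,\,j+v)\equiv0\pmod{p^t\OO}.$$
\end{lemma}

\begin{proof}
For $\alpha=a+b\sqrt d$, Fermat's little theorem and Euler's criterion give
$$\alpha^p\equiv a^p+b^pd^{(p-1)/2}\sqrt d\equiv\bar\alpha\pmod{p\OO}.$$
The linear operator $(\Delta u)(i,j)=u(i+p,j)-u(i,j+1)$ replaces each
$P_\alpha(X)$ by
$$\alpha^pP_\alpha(X+p)-\bar\alpha P_\alpha(X),$$
which therefore lies in $p\OO[X]$. So $\Delta\UU\subseteq p\,\UU$, and hence
$\Delta^t\UU\subseteq p^t\UU$. The sum in the lemma is $(\Delta^tu)(i-tp,j)$.
\end{proof}

\section{The Auxiliary Sequence}\label{aux}

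Put $J=10T^4\log T$.

\begin{lemma}\label{seq}
If $T$ is sufficiently large, there is a $u\in\UU$ such that
\begin{enumerate}
\item[(a)] $\|u(i,j)\|\leq3^{T^5}(2T^{7/2})^i$ for all $i\leq T^{10}$ and $j\leq J$;
\item[(b)] $u(i,j)=0$ for all $i\leq T^5$ and $j\leq J$;
\item[(c)] $u(i,0)\neq0$ for some $i\leq T^{10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the $P_\alpha$ in $\Z[X]$ and of degree less than $T^4$, so there are
$T^{10}$ coefficients to choose. If they are all at most $2^{T^5}$ in absolute
value, then for $i\leq T^{10}$ and $j\leq J$,
$$\|u(i,j)\|\leq T^{10}\cdot2^{T^5}\cdot T^{10T^4}\cdot(2T^{7/2})^{i+J}
=2^{T^5}e^{O(T^4\log^2T)}(2T^{7/2})^i.$$
Thus (a) holds for every such choice.

Now let each coefficient run over $1,\dots,2^{T^5}$, which gives $2^{T^{15}}$
choices. There are $O(T^9\log T)$ pairs $(i,j)$ in (b), and at each of them (a)
leaves $e^{O(T^5\log T)}$ possibilities for $u(i,j)\in\OO$. The number of possible
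lists of these values is therefore
$$e^{O(T^{14}\log^2T)}<2^{T^{15}}.$$
So two different choices give the same list. Their difference $u$ satisfies (a)
and (b), and has $P_\alpha\neq0$ for some $\alpha$.

Part (c) is the familiar fact that a nonzero linear recurrence of order $M$
cannot begin with $M$ zeroes. In detail, let $E$ be the shift $i\mapsto i+1$. Then
$E-\gamma$ sends $P(i)\alpha^i$ to $(\alpha P(i+1)-\gamma P(i))\alpha^i$. This
preserves the degree of $P$ if $\gamma\neq\alpha$. If $\gamma=\alpha$, it kills
constants and otherwise lowers the degree by exactly one. Hence, for an $\alpha$
with $P_\alpha\neq0$, the operator
$$(E-\alpha)^{\deg P_\alpha}\prod_{\gamma\in\BB,\ \gamma\neq\alpha}(E-\gamma)^{T^4}$$
sends $u(i,0)$ to $c\alpha^i$ with $c\neq0$. Its degree in $E$ is less than
$T^{10}$. Taking $i=1$, we find that a linear combination of
$u(1,0),\dots,u(T^{10},0)$ is nonzero.
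\end{proof}

\section{The Sum over Inert Primes}\label{least}

\begin{proof}[Proof of Theorem \ref{split}]
Take $u$ from Lemma \ref{seq}, and define the weight
$$w(i,j)=j+T^4\log i.$$
Only finitely many pairs have weight below a given bound, so we may fix a pair
$(i,j)$ of least weight with $u(i,j)\neq0$. By (c), this weight is at most
$T^4\log T^{10}=J$. It follows that $i\leq T^{10}$ and $j\leq J$, and then (b)
gives $i>T^5$. Hence
$$I=(i/T^4,\,i]\subseteq(T,\,T^{10}].$$
Since $T\geq\max(|d|,2)$, every prime in $I$ is either split or inert.

Let $p\in I$ be inert, and put $t=\lceil i/p\rceil-1$, so that $i>tp$ and
$t\geq i/p-1$. For $1\leq v\leq t$,
$$w(i-vp,\,j+v)-w(i,j)=v+T^4\log\Bigl(1-\frac{vp}{i}\Bigr)
\leq v\Bigl(1-\frac{T^4p}{i}\Bigr)<0,$$
and so $u(i-vp,j+v)=0$ by minimality. Only the term $v=0$ survives in Lemma
\ref{cong}, which now says that $p^t$ divides $u(i,j)$.

The product of these prime powers divides $u(i,j)\neq0$, so (a) gives
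$$\sum_{\substack{p\in I\\ p\ \mathrm{inert}}}\Bigl(\frac ip-1\Bigr)\log p
\leq\log\|u(i,j)\|\leq T^5\log3+i\log(2T^{7/2}).$$
Dividing by $i>T^5$ and using (\ref{CM}), we get
$$\sum_{\substack{p\in I\\ p\ \mathrm{inert}}}\frac{\log p}{p}\leq\frac72\log T+O(1),
\qquad\text{while}\qquad
\sum_{p\in I}\frac{\log p}{p}=4\log T+O(1).$$
The split primes in $I$ make up the difference.
\end{proof}

\section{The Sum $G$}\label{sumG}

\begin{proof}[Proof of Corollary \ref{nozero}]
Suppose that $L(\beta,\chi)=0$ with $\beta$ in the stated range. The function
$\lambda(n)=\sum_{a\mid n}\chi(a)$ is multiplicative and nonnegative. We estimate
the growth of
$$G(x)=\sum_{n\leq x}\frac{\lambda(n)}{n^\beta}$$
in two ways. Below, $o(1)$ refers to $D\to\infty$.

A sum of $\chi$ over an interval is at most $D$ in absolute value. So for $x\geq1$,
$$\sum_{n\leq x}\lambda(n)
=\sum_{a\leq\sqrt x}\chi(a)\Bigl\lfloor\frac xa\Bigr\rfloor
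+\sum_{b\leq\sqrt x}\ \sum_{\sqrt x<a\leq x/b}\chi(a)
=L(1,\chi)x+R(x),$$
where $R(x)\ll D\sqrt x$. Partial summation gives
$$\zeta(s)L(s,\chi)=\sum_{n\leq x}\frac{\lambda(n)}{n^s}
+\frac{L(1,\chi)x^{1-s}}{s-1}-\frac{R(x)}{x^s}
+s\int_x^\infty\frac{R(y)}{y^{s+1}}\,dy$$
for $\operatorname{Re}s>1$, and hence by continuation for
$\operatorname{Re}s>\frac12$, $s\neq1$. At $s=\beta>\frac34$ the left side
vanishes, leaving
$$G(x)=\frac{L(1,\chi)}{1-\beta}\,x^{1-\beta}+O(Dx^{-1/4}).$$
Take $T=D^5$. Since $T^{10(1-\beta)}\leq e^{1/12}$ and $G(T)\geq1$, we obtain
\begin{equation}\label{upper}
G(T^{11})=T^{10(1-\beta)}G(T)+O(D^{-1/4})\leq\bigl(e^{1/12}+o(1)\bigr)G(T).
\end{equation}

On the other hand, $\chi$ is induced by the Kronecker symbol of a fundamental
discriminant $d\neq1$ dividing $D$ \cite[Chapter 5]{Da}. This $d$ is not a square,
and $\chi(p)=\left(\frac dp\right)$ for $p>D$. Consider the integers $n\leq T$
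together with the products $np$, where $n\leq T<p\leq T^{10}$ and $p$ is split.
These are all distinct and at most $T^{11}$, and $\lambda(np)=2\lambda(n)$. As
$p^{-\beta}\geq1/p$ and $\log p\leq10\log T$, Theorem \ref{split} yields
$$G(T^{11})\geq G(T)\Biggl(1+\sum_{\substack{T<p\leq T^{10}\\ p\ \mathrm{split}}}
\frac2p\Biggr)\geq\Bigl(\frac{11}{10}-o(1)\Bigr)G(T).$$
Since $e^{1/12}<1.09$, this contradicts (\ref{upper}) for large $D$.
\end{proof}

\section{Bounds for $H_m$}\label{end}

\begin{proof}[Proof of Main Theorems 1 and 2]
Suppose that (\ref{hyp}) holds for infinitely many $D$. We have $s_D<1$, and
since $r^r+A>1$,
$$(1-s_D)\log D\to0$$
along this sequence. For large $D$, the character $\chi_D$ is real, by the
classical zero-free region quoted in Section \ref{history}. It is not principal,
because $\zeta(s)\prod_{p\mid D}(1-p^{-s})<0$ for $0<s<1$. But then $s_D$
contradicts Corollary \ref{nozero}. The common hypothesis of the two theorems is
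therefore impossible, and both theorems follow.
\end{proof}

\section{Acknowledgements}

The idea of playing powers of the Frobenius congruence at inert primes against an
archimedean bound is OpenAI's \cite{Op}. Our polynomial factors $P_\alpha(i)$ do
the job of the derivatives in \cite{Gr} and \cite{Gu}, since
$i^k\alpha^i\bar\alpha^j$ is the value of $(x\,\partial/\partial x)^kx^iy^j$ at
$(\alpha,\bar\alpha)$. Seen this way, Lemma \ref{cong} is a form of the
divisibility lemma of those papers, which \cite{Gu} attributes to Green. The size
function $\|\cdot\|$ also appears in \cite{Gu}.

Kerr \cite{Ke} brought the pigeonhole principle to this problem, applying it to
polynomials modulo prime powers. Our use of it is the classical lemma of Thue and
Siegel, and passing to a first nonvanishing value is a standard move in
transcendence theory. Dobrowolski \cite{Do} combined Siegel's lemma with
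Frobenius congruences in his work on Lehmer's problem. The argument of Section
\ref{sumG} is well known; compare \cite[Proposition 3.5]{TT} and
\cite[Sections 4--5]{Gu}. What we believe to be new is the use of one recurrence
and a logarithmic weight in Sections \ref{aux} and \ref{least}.

\end{document}
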